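\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\kk}{\mathbf K}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\sP}{\mathtt P}
\newcommand{\sD}{\mathtt D}
\newcommand{\sE}{\mathtt E}
\newcommand{\sC}{\mathtt C}
\newcommand{\sH}{\mathtt H}
\newcommand{\Pt}{\widehat{\mathtt P}}
\newcommand{\Ht}{\widehat{\mathtt H}}
\newcommand{\sEt}{\widehat{\mathtt E}}
\newcommand{\Et}{\widehat{\mathcal E}}
\newcommand{\Ft}{\widehat{\mathcal F}}
\newcommand{\Xt}{\widehat X}
\newcommand{\st}{\widehat s}
\newcommand{\pit}{\widehat\pi}
\newcommand{\tht}{\widehat\theta}
\newcommand{\ti}{\widehat\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{Supp}
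\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pardeg}{par-deg}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}

\title{Algebraic Nahm Transform without Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Aker and Szab\'o that Nahm transform
for parabolic Higgs bundles on $\PP^1$ is algebraic and is an involution up to
sign. The transform exchanges the two rulings of $\PP^1\times\PP^1$, and no
admissibility condition is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Nahm transform relates solutions of the anti-selfduality equations on $\R^4$
that are invariant under dual groups of translations. For the group $\R^2$, the
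solutions are Higgs bundles on the complex line with a harmonic metric.
Szab\'o \cite{Sz} constructed the transform in this case by $L^2$ methods. Away
from the singular points it is easy to describe: the eigenvalue $\xi$ of the
Higgs field becomes the coordinate, and $-z$ becomes the Higgs field. The
difficulty lies in the extension to the singular points and in the parabolic
structure.

Aker and Szab\'o \cite{AS} gave an algebraic construction, which allows poles
of any order. Their main results are that it agrees with the analytic transform
\cite[Theorem 8.5]{AS} and that, under an admissibility condition, it is an
involution up to sign \cite[Theorem 10.2]{AS}. They carry the eigensheaf from
one ruled surface to another through a common iterated blow-up. For this they
develop a theory of proper transforms of parabolic sheaves, and two operations
on parabolic divisors.

Here we work on $\PP^1\times\PP^1$ itself. We show that a parabolic Higgs
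bundle is the same thing as a sheaf on this surface, parabolic along the two
lines at infinity, that satisfies a vanishing condition for the first
projection. Nahm transform reads the same sheaf through the second projection.
Involutivity is then the fact that the square of $(z,\xi)\mapsto(\xi,-z)$ is
$-1$, and the comparison with the analytic transform is a comparison of
eigenvalues. Blow-ups occur only when we check that our definition agrees with
that of \cite{AS}. The argument does not use admissibility, so it also extends
the involutivity theorem.

Several ideas come from earlier work. Spectral sheaves go back to \cite{BNR},
and the view of the transform as one sheaf with two projections is that of
\cite{AS}. In the admissible case our sheaf, without its filtration, is the
cokernel of Szab\'o's complex \cite{Sz}; up to a twist it is the ``naive''
spectral sheaf of \cite[Section 7]{AS}. Szab\'o later filtered such complexes to
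transform the parabolic structure for non-semisimple residues \cite{Sz16,Sz17}.
For trivial bundles without parabolic structure, the transform is the duality of
Adams, Harnad and Hurtubise \cite{AHH}, whose inversion formula for arbitrary
poles is in \cite{Ya}. Closest to our method is the description of that case by
acyclic sheaves on $\PP^1\times\PP^1$, due to Bielawski and Schwachh\"ofer
\cite{BS}. Our one tool is Beilinson's resolution of the diagonal \cite{Be}.
What we add is Proposition \ref{prop:dict}, which covers all bundles and all
parabolic structures in a form that is symmetric in $z$ and $\xi$.

\section{Outline of the Paper}

\subsection{Notation}
Let $X$ and $\Xt$ be projective lines over a field $\kk$, with coordinates $z$
and $\xi$ and points at infinity $\infty$ and $\ti$. We write
\begin{itemize}
\item $Q=X\times\Xt$, with projections $\pi$ and $\pit$,
\item $\sH=\pi^*(\infty)$ and $\Ht=\pit^*(\ti)$ for the two lines at infinity,
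\item $\sP$ and $\Pt$ for effective divisors on the two affine lines, not
necessarily reduced, with monic equations $s(z)$ and $\st(\xi)$.
\end{itemize}

A \emph{parabolic sheaf} with divisor $\sD$ is a decreasing, left continuous
family $(\F_\alpha)_{\alpha\in\R}$ of coherent sheaves, pure of dimension $1$
and with no component of the support in $\sD$, such that
$\F_{\alpha+1}=\F_\alpha(-\sD)$. It is determined by its terms with
$0<\alpha\le1$. We put $\F=\F_0$ and
$\gr_\alpha\F=\F_\alpha/\F_{\alpha+\eps}$, where $\eps$ always denotes a
sufficiently small positive number. Morphisms preserve all terms.

\begin{defn}\label{def:higgs}
A \emph{parabolic Higgs bundle of type $(\sP,\Pt)$} is a parabolic sheaf
$\E_\bullet$ on $X$ with divisor $\sP+\infty$, together with a rational
endomorphism $\theta$, such that for all $\alpha$
\[
\theta\E_\alpha\subset\E_\alpha(\sP)
\qquad\text{and}\qquad
\st(\theta)=0\ \text{ on the fibre }\E_\alpha|_\infty .
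\]
\end{defn}

The first condition is the definition used in \cite{AS}. The second only fixes a
polar divisor for the transform. It always holds when $\st$ is the
characteristic polynomial of $\theta(\infty)$, because this polynomial is the
same for all $\alpha$.

The bundle is \emph{admissible} if $\E_\eps(\sP)=\E+\theta\E$ over the affine
line. This is Condition 1 of \cite{AS}, where $(\E+\theta\E)(-\sP)$ is called
$\F$.

For a constant $c$, let $\OO_c$ be the trivial line bundle with Higgs field $c$
and all weights zero. Its terms with $0<\alpha\le1$ are $\OO(-\sP-\infty)$.

\begin{defn}
A parabolic Higgs bundle is \emph{nondegenerate} if, over an algebraic closure
of $\kk$, it has no non-zero morphism to or from any $\OO_c$.
\end{defn}

This is our only hypothesis. Some such hypothesis is necessary, since the
transform of $\OO_c$ has rank zero. It holds whenever $\theta$ has no constant
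eigenvalue, which the construction of \cite{AS} requires implicitly (see
Subsection \ref{ssec:AS}).

\subsection{Results}
Section \ref{sec:analytic} states what we need to know about the analytic
transform. Section \ref{sec:basic} treats sheaves on $Q$ without parabolic
structure. In Section \ref{sec:spectral} we attach to every parabolic Higgs
bundle a parabolic sheaf $N_\bullet$ on $Q$, and we characterize the sheaves
that occur.

In Section \ref{sec:nahm} we define the transform. The whole construction is
contained in the formulas
\[
\E_\alpha(\sP)=\pi_*N_\alpha,\qquad \Et_\alpha(\Pt)=\pit_*N_\alpha
\qquad(0<\alpha\le1),
\]
with $\theta=\xi$ and $\tht=-z$. Theorem \ref{thm:analytic} identifies it with
the analytic transform, and Theorem \ref{thm:AS} with that of Aker and Szab\'o.
Together they give \cite[Theorem 8.5]{AS}. Section \ref{sec:examples} contains
two examples.

In Section \ref{sec:inv} we prove involutivity for all nondegenerate bundles
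(Theorem \ref{thm:inv}), which gives \cite[Theorem 10.2]{AS}. In Section
\ref{sec:stab} we show that the transform preserves the parabolic degree and, in
degree $0$, stability. We do not treat the hyper-K\"ahler metrics on the moduli
spaces. No result proved in \cite{AS} is used. All references to \cite{AS} are
to the arXiv version of October 2006.

\section{An Overview of Analytic Nahm Transform}\label{sec:analytic}

In this section $\kk=\C$ and $\sP=p_1+\dots+p_n$ is reduced. Our $\xi$ is half
the coordinate of \cite{Sz}, which removes all factors $1/2$. The analytic
transform is defined for stable $(\E_\bullet,\theta)$ of rank $r$ and parabolic
degree $0$ that have the following form in suitable local frames.
\begin{itemize}
\item Near $p_j$, one has $\theta=B_j/(z-p_j)+O(1)$ with
\[
B_j=\diag(0,\dots,0,\lambda^j_{r_j+1},\dots,\lambda^j_r),
\]
the $\lambda^j_k$ being non-zero and distinct. The first $r_j$ frame vectors
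have weight $0$, and the others have weights $0<\alpha^j_k<1$.
\item Near $\infty$, one has $\theta=A+B_\infty/z+O(z^{-2})$ with $A$ and
$B_\infty$ diagonal. For each eigenvalue $\xi_l$ of $A$, the entries
$\lambda^\infty_k$ of $B_\infty$ in the $\xi_l$-block are non-zero and
distinct. The frame vectors have weights $0<\alpha^\infty_k<1$.
\end{itemize}
For $0<\alpha\le1$, the sheaf $\E_\alpha$ consists of the sections whose value
at each singular point lies in the span of the vectors of weight $\ge\alpha$.

The analytic transform $(\Et^{tr}_\bullet,\tht)$ has the following description.
These are the facts from \cite{Sz} on which the comparison in \cite{AS} also
rests.
\begin{itemize}
\item[(S1)] The transformed bundle has an extension $\Et^{ind}$ to $\Xt$, which
is the first hyperdirect image under $\pit$ of the complex
\[
\xi-\theta:\pi^*\E\lra\pi^*(\E+\theta\E)(\Ht)
\]
placed in degrees $0$ and $1$. The field $\tht$ is multiplication by $-z$
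\cite[Propositions 4.15 and 4.24, Lemma 4.30, (4.35)]{Sz}.
\item[(S2)] The field $\tht$ is holomorphic except for simple poles at the
$\xi_l$. The residue at $\xi_l$ is diagonal in a suitable frame, and its
non-zero entries are the $-\lambda^\infty_k$ of the $\xi_l$-block. One obtains
$\Et^{tr}$ from $\Et^{ind}$ by multiplying the corresponding frame vectors by
$\xi-\xi_l$, and a frame at $\ti$ by $\xi^{-1}$
\cite[Theorem 4.32, Section 4.7]{Sz}.
\item[(S3)] In the fibre of $\Et^{tr}$ at $\xi_l$, the
$(-\lambda^\infty_k)$-eigenline of the residue has weight $\alpha^\infty_k$, and
the kernel has weight $0$. At $\ti$ there is a frame indexed by the pairs
$(j,k)$ with $k>r_j$, in which
$\tht=-\diag(p_j+\lambda^j_k/\xi)+O(\xi^{-2})$ and the weights are $\alpha^j_k$
\cite[Theorems 4.33, 4.34 and 4.37, Section 4.7]{Sz}.
\end{itemize}

\section{Basic Material}\label{sec:basic}

\begin{defn}
A \emph{pencil} consists of vector bundles $\E\subset\G$ on $X$ that are equal
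near $\infty$, and a homomorphism $\theta:\E\to\G$. Its \emph{cokernel} is the
sheaf
\[
N=\coker\bigl(\xi-\theta:\pi^*\E(-\Ht)\lra\pi^*\G\bigr)
\]
on $Q$.
\end{defn}

\begin{lem}\label{lem:pencil}
\begin{enumerate}
\item The map $\xi-\theta$ is injective. The sheaf $N$ is pure of dimension $1$,
and its support misses $\sH\cap\Ht$. Moreover $N|_{\Ht}=\G/\E$, and $N|_{\sH}$
is the space $\E|_\infty$ with $\xi$ acting as $\theta(\infty)$.
\item One has $\pi_*N=\G$, $\pi_*N(-\Ht)=\E$ and $R^1\pi_*N(-\Ht)=0$. The direct
image of $\xi:N(-\Ht)\to N$ is $\theta$.
\item Conversely, let $N$ be a coherent sheaf on $Q$ whose support misses
$\sH\cap\Ht$, with $\pi_*N$ torsion-free and $R^1\pi_*N(-\Ht)=0$. Then the
formulas in (2) define a pencil, and $N$ is canonically its cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map restricts to the inclusion $\E\to\G$ on $\Ht$, and to
$\xi-\theta(\infty)$ on $\sH$. This gives the two restrictions of $N$. It also
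shows that the map is invertible at $\sH\cap\Ht$, hence injective. So $N$ is a
torsion sheaf with a locally free resolution of length one, and is therefore
pure.

(2) Since $\OO(-1)$ has no cohomology on $\PP^1$, we have $\pi_*N=\G$ and
$R^1\pi_*N=0$. The map $\pi_*N\to\pi_*(N|_{\Ht})$ is the surjection
$\G\to\G/\E$, which gives the direct images of $N(-\Ht)$. The last assertion is
the relation that defines $N$.

(3) A subsheaf of $N$ of finite length would give torsion in $\pi_*N$. So $N$ is
pure, and $N(-\Ht)\to N$ is injective with cokernel of finite length away from
$\sH$. Thus we get a pencil. On $X\times\Xt\times\Xt$, with coordinates
$(z,\xi',\xi)$, let $N'$ and $\Ht'$ be the pull-backs of $N$ and $\Ht$ by
$(z,\xi')$. The sequence
\[
0\lra N'(-\Ht'-\Ht)\xrightarrow{\ \xi-\xi'\ }N'\lra N'|_{\xi'=\xi}\lra0
\]
is exact, because $(z,\xi')$ maps the locus $\xi'=\xi$ isomorphically onto $Q$.
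Push it forward by $(z,\xi)$. By flat base change and the vanishing of
$R^1\pi_*N(-\Ht)$, the result is
\[
0\lra\pi^*\E(-\Ht)\xrightarrow{\ \xi-\theta\ }\pi^*\G\lra N\lra0. \qedhere
\]
\end{proof}

\section{Spectral Sheaves}\label{sec:spectral}

\begin{defn}\label{def:spectral}
A \emph{spectral sheaf of type $(\sP,\Pt)$} is a parabolic sheaf $N_\bullet$ on
$Q$ with divisor $\sH+\Ht$, whose support misses $\sH\cap\Ht$, such that $s(z)$
annihilates $N_\alpha|_{\Ht}$ and $\st(\xi)$ annihilates $N_\alpha|_{\sH}$ for
all $\alpha$. It is \emph{$\pi$-regular} if
\[
\pi_*N_0\ \text{ is torsion-free}\qquad\text{and}\qquad R^1\pi_*N_{1+\eps}=0 .
\]
It is \emph{$\pit$-regular} if the same holds for $\pit$.
\end{defn}

A spectral sheaf whose support is finite over $X$ is $\pi$-regular. For any
$\pi$-regular sheaf, $R^1\pi_*$ vanishes on $N(-\Ht)$ and on all $N_\alpha$ with
$\alpha\le1$, since these contain $N_{1+\eps}$ with quotient of finite length.

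\begin{prop}\label{prop:dict}
The formulas
\begin{equation}\label{eq:dict}
\E_\alpha(\sP)=\pi_*N_\alpha\quad(0<\alpha\le1),\qquad
\theta=\text{multiplication by }\xi
\end{equation}
define an equivalence between $\pi$-regular spectral sheaves and parabolic Higgs
bundles, both of type $(\sP,\Pt)$. The sheaf $N_0$ is the cokernel of the pencil
$(\E\subset\G,\theta)$ with
\begin{equation}\label{eq:G}
\G=\E+\theta\E+\E_\eps(\sP).
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be the cokernel of a pencil. Put $N_1=N(-\sH-\Ht)$ and
$\G_1=\pi_*N_1=\E(-\infty)$. By Lemma \ref{lem:pencil}, the sheaf
$N/N_1=N|_{\Ht}\oplus N|_{\sH}$ has direct image
\[
\G/\G_1=\G/\E\oplus\E|_\infty ,
\]
and its subsheaves correspond to the subsheaves of $\G/\G_1$ whose second
component is stable under $\theta(\infty)$. Hence $\G_\alpha=\pi_*N_\alpha$ is a
bijection between parabolic structures on $N$ and decreasing left continuous
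filtrations $\G=\G_0\supset\G_\alpha\supset\G_1$ that are $\theta$-stable near
$\infty$. By Lemma \ref{lem:pencil}(3), every $\pi$-regular spectral sheaf comes
from such a filtered pencil. Define $\E_\alpha=\G_\alpha(-\sP)$ for
$0<\alpha\le1$ and extend periodically, so that $\E_0=\E$. We translate the
conditions of Definition \ref{def:spectral}.

\emph{Regularity.} The sheaves $N_{1+\eps}$ and $N_\eps(-\Ht)$ differ by a line
bundle from $X$, and $R^1\pi_*N(-\Ht)=0$. So $N_\bullet$ is $\pi$-regular if and
only if
\[
\E=\pi_*N(-\Ht)\lra\pi_*\bigl((N/N_\eps)(-\Ht)\bigr)
\]
is surjective. This always holds near $\infty$, where $\supp N$ is finite over
$X$. Over the affine line, $N/N_\eps$ is supported on $\Ht$, along which
multiplication by $\xi$ identifies $\OO(-\Ht)$ with $\OO$. The map then becomes
$\theta:\E\to\G/\G_\eps$. Since $\E\subset\G_\eps$ over the affine line and
$\E=\G$ near $\infty$, regularity is equivalent to \eqref{eq:G}.

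\emph{Type.} Assume \eqref{eq:G}, and work first over the affine line. The
function $s$ annihilates $N_\alpha|_{\Ht}$ if and only if $s\xi$ preserves
$N_\alpha$. For $\alpha=0$ this says $s\G\subset\E$, that is,
$\E_\eps\subset\E_0$ and $\theta\E\subset\E(\sP)$. When it holds, $s\xi$ acts on
$N/N_1$ as $s\theta$ acts on $\G/\G_1$. For $0<\alpha<1$ the condition is
therefore $\theta\E_\alpha\subset\E_\alpha(\sP)$. Near $\infty$, finiteness of
the support gives $N_\alpha|_{\sH}=\E_\alpha|_\infty$, so the two conditions
involving $\st$ are the same.

Thus a filtered pencil gives a $\pi$-regular spectral sheaf exactly when
$(\E_\bullet,\theta)$ satisfies Definition \ref{def:higgs} and $\G$ is given by
\eqref{eq:G}. Formula \eqref{eq:G} recovers the filtered pencil from
$(\E_\bullet,\theta)$, and all the constructions are functorial.
\end{proof}

We call $N_\bullet$ the \emph{spectral sheaf of $(\E_\bullet,\theta)$}.

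\begin{lem}\label{lem:nondeg}
A parabolic Higgs bundle is nondegenerate if and only if its spectral sheaf is
$\pit$-regular.
\end{lem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. A constant eigenvalue of
$\theta$ is a root of $\st$, and $\supp N$ is finite over $\Xt\setminus\Pt$. So
both conditions concern only the points $c\in\Pt$. Let $\ell=X\times\{c\}$. The
spectral sheaf of $\OO_c$ is $\OO_\ell$, with terms $\OO_\ell(-1)$ for
$0<\alpha\le1$. By Proposition \ref{prop:dict},
\begin{align*}
\Hom\bigl(\OO_c,(\E_\bullet,\theta)\bigr)&=\Hom(\OO_\ell,N_0),\\
\Hom\bigl((\E_\bullet,\theta),\OO_c\bigr)&=\Hom\bigl(N_{1+\eps},\OO_\ell(-2)\bigr).
\end{align*}
The first space vanishes if and only if $\pit_*N_0$ has no torsion at $c$. The
second is Serre dual to $H^1(\ell,N_{1+\eps}|_\ell)$, which is the fibre of
$R^1\pit_*N_{1+\eps}$ at $c$.
\end{proof}

\section{Algebraic Nahm Transform}\label{sec:nahm}

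Let $(\E_\bullet,\theta)$ be nondegenerate of type $(\sP,\Pt)$, with spectral
sheaf $N_\bullet$, and let
\[
\tau:X\times\Xt\lra\Xt\times X,\qquad \tau(z,\xi)=(\xi,-z).
\]
Then $\tau_*N_\bullet$ is a spectral sheaf of type $(\Pt,(-1)^*\sP)$. By Lemma
\ref{lem:nondeg} it is regular for both projections, so it is the spectral sheaf
of a nondegenerate parabolic Higgs bundle on $\Xt$.

\begin{defn}
This bundle is the \emph{Nahm transform} $(\Et_\bullet,\tht)$ of
$(\E_\bullet,\theta)$. Explicitly,
\begin{equation}\label{eq:nahm}
\Et_\alpha(\Pt)=\pit_*N_\alpha\quad(0<\alpha\le1),\qquad
\tht=\text{multiplication by }-z .
\end{equation}
In particular $\Et=\pit_*N(-\sH)$.
\end{defn}

\subsection{Comparison with the analytic transform}

\begin{thm}\label{thm:analytic}
Let $(\E_\bullet,\theta)$ be as in Section \ref{sec:analytic}, and let
$\Pt=\sum_l\xi_l$. Then it is admissible, nondegenerate and of type $(\sP,\Pt)$,
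and $(\Et_\bullet,\tht)$ is isomorphic to $(\Et^{tr}_\bullet,\tht)$.
\end{thm}

\begin{proof}
Near $p_j$, both $\E+\theta\E$ and $\E_\eps(\sP)$ are obtained by dividing the
frame vectors with $k>r_j$ by $z-p_j$. So the bundle is admissible, and
$\G=\E+\theta\E$. The endomorphism $z\st(\theta)$ is regular at $\infty$, with
value $\st\,'(A)B_\infty$. This matrix is diagonal, so $z\st(\theta)$ preserves
every $\E_\alpha$ near $\infty$, and the type is $(\sP,\Pt)$. It is also
invertible, so $\theta$ has no constant eigenvalue.

By (S1), $\Et^{ind}(-\ti)=\pit_*N$, with $\tht=-z$. By (S2), $\Et^{tr}$ consists
of the sections of this sheaf whose value at each $\xi_l$ lies in the kernel of
the residue. These are the sections $v$ for which $zv$ is again a section. As
$z$ has a simple pole along $\sH$, we get
\[
\Et^{tr}=\pit_*N(-\sH)=\Et .
\]

It remains to compare the flags. For $0<\alpha<1$, the sheaf $\gr_\alpha N$ has
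direct images $\gr_\alpha\E(\sP)$ and $\gr_\alpha\Et(\Pt)$. The pair of
functions $(\xi,z\st(\xi))$ acts on its part over $\sH$, and the pair
$(z,\xi s(z))$ acts on its part over $\Ht$. Computed on $\gr_\alpha\E(\sP)$,
where $\xi=\theta$, their joint eigenvalues are respectively
\[
\bigl(\xi_l,\st\,'(\xi_l)\lambda^\infty_k\bigr)\ \text{ with }
\alpha^\infty_k=\alpha,
\qquad
\bigl(p_j,s'(p_j)\lambda^j_k\bigr)\ \text{ with }\alpha^j_k=\alpha .
\]
The same pairs, now with $z=-\tht$, act on the fibres of $\Et$ over $\Pt$ and
over $\ti$, and they preserve the flags of $\Et_\bullet$. On these fibres each
listed eigenvalue is simple, and its eigenline is the line with the same indices
in (S3). An invariant subspace that carries only simple eigenvalues is the sum
of their eigenlines. So the term of index $\alpha$ in each flag is the sum of
the lines to which (S3) gives weight $\ge\alpha$.
\end{proof}

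\subsection{Comparison with the construction of Aker and Szab\'o}\label{ssec:AS}

We recall the definition from \cite[Section 8]{AS}. Let $Z^{\sP}$ be the ruled
surface that compactifies the total space of $\OO(\sP)$. Over the affine line
its fibre coordinate is $x=s(z)\xi$. The eigensheaf $M_\bullet$ on $Z^\sP$ is
$\E_\bullet(\sP)$, with $x$ acting as $s\theta$. The surface $\widehat Z^{\Pt}$
over $\Xt$ is defined likewise, with fibre coordinate $\widehat x=\st(\xi)z$.

A surface $Z^{int}$ dominates $Z^\sP$, $Q$ and $\widehat Z^{\Pt}$. It arises
from $Z^\sP$ by successive blow-ups of points over $\sP+\infty$, and
symmetrically from $\widehat Z^{\Pt}$. If $\sP$ and $\Pt$ are reduced, the
centres in $Z^\sP$ are the points $s=x=0$ and the points of
$\{\infty\}\times\Pt$, each blown up once. Let $\sE^+$ and $\sEt^+$ be the
preimages in $Z^{int}$ of the subschemes $s=x=0$ and $\st=\widehat x=0$. We keep
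the symbols $\pi,\pit,\sH,\Ht$ on $Z^{int}$. The construction has four steps.
\begin{enumerate}
\item[(i)] \emph{Proper transform.} At each blow-up, pull back every term and
divide by the subsheaf annihilated by the equation of the exceptional curve.
This turns $M_\bullet$ into $L_\bullet$, with divisor $\pi^*\sP+\sH$.
\item[(ii)] \emph{Deletion.} Intersect the terms with $0\le\alpha<1$ with
$L(-\sE^+)$, and subtract $\sE^+$ from the divisor.
\item[(iii)] \emph{Addition.} Twist the term with $\alpha=0$ by $\sEt^+$, keep
those with $0<\alpha<1$, and add $\sEt^+$ to the divisor.
\item[(iv)] Push forward to $\Xt$, twist by $-\Pt$, and take multiplication by
$-z$ as Higgs field.
\end{enumerate}
Steps (i) and (iii) produce parabolic sheaves only if no $\supp L_\alpha$ has a
component in $\pi^*\sP+\sH$ or in $\sEt^+$. The first divisor contains all the
exceptional curves, and the second contains the strict transforms of the lines
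$\xi=c$ with $c\in\Pt$. So the requirement is that these supports be finite over
both $X$ and $\Xt$. In that case we say that the construction \emph{is defined}.
In particular, $\theta$ then has no constant eigenvalue.

\begin{lem}\label{lem:blowup}
Let $\omega$ be the blow-up of a closed point $t$ of a regular surface, with
exceptional curve $\sC$. Let $M$ be pure of dimension $1$, with proper transform
$M^\#$. Put $m=\dim M|_t$, and let $\mu$ be the multiplicity at $t$ of the
Fitting divisor of $M$.
\begin{enumerate}
\item $\omega_*M^\#=M$, and $\sC\subset\supp M^\#$ if and only if $\mu>m$.
\item If $M=\omega_*L$, with $L$ pure of dimension $1$ and
$\sC\not\subset\supp L$, then $M^\#=L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near $t$, write $M=\coker\Phi$ for an $m\times m$ matrix $\Phi$ that
vanishes at $t$. If $e$ is the equation of $\sC$, then $M^\#$ is the cokernel of
$\Phi/e:\OO(\sC)^m\to\OO^m$; in particular it is pure. Now use
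$R\omega_*\OO(\sC)=R\omega_*\OO=\OO$, and the fact that $\det(\Phi/e)$ vanishes
to order $\mu-m$ along $\sC$.

(2) Since $\omega$ is finite on $\supp L$, the number $m$ is the length of
$L|_\sC$. This is the intersection number of $\sC$ with the strict transform of
the Fitting divisor, so $m=\mu$. The natural map $M^\#\to L$ is surjective, and
its kernel is supported on $\sC$. By (1) and purity, the kernel is zero.
\end{proof}

\begin{thm}\label{thm:AS}
Let $(\E_\bullet,\theta)$ be of type $(\sP,\Pt)$ with
$\E_\eps(\sP)\subset\E+\theta\E$; this holds if it is admissible. If the
construction of \cite{AS} is defined, its result is $(\Et_\bullet,\tht)$. It is
defined under the hypotheses of Theorem \ref{thm:analytic}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:blowup}, $\pi_*L_\alpha=\E_\alpha(\sP)$. As $\supp L$ is
finite over $X$ and $\sE^+$ has ideal $(s,s\xi)$, we have
$\pi_*L(-\sE^+)=\E+\theta\E$. Hence $L_\alpha\subset L(-\sE^+)$ for $\alpha>0$.
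So steps (ii) and (iii) change the divisor, but none of the terms with
$0<\alpha\le1$.

The support of $L$ misses the sections at infinity of both ruled surfaces. For
$\widehat Z^{\Pt}$, this is because $\theta$ and $z\st(\theta)$ are regular at
$\infty$. Away from these sections, the equality of ideals
$(s,s\xi)=s\cdot(1,\xi)$ and its dual give
\[
\sE^+=\pi^*\sP-\Ht,\qquad \sEt^+=\pit^*\Pt-\sH .
\]
Near $\supp L$, the divisor is therefore $\sH+\Ht$ after step (ii), and
$\pit^*(\Pt+\ti)$ after step (iii). Push the result of step (ii) forward to $Q$.
We get a spectral sheaf, of type $(\sP,\Pt)$ because $\sE^+$ and $\sEt^+$ are
effective. Its support is finite over $X$ and it satisfies \eqref{eq:dict}, so
it is $N_\bullet$ by Proposition \ref{prop:dict}. Step (iv) is now formula
\eqref{eq:nahm}.

Assume finally the hypotheses of Theorem \ref{thm:analytic}. A centre $t$ is
given by an eigenvalue on a fibre of $\E_\alpha$. For $M_\alpha$, the number $m$
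is its geometric multiplicity, and $\mu$ is at most its algebraic multiplicity.
These two multiplicities agree. Indeed, $\theta$ is semisimple on
$\E_\alpha|_\infty$, because $\st$ has simple roots. On $\E_\alpha|_{p_j}$, the
eigenvalue $0$ of the residue occurs only in the graded piece of integral
weight, where the residue vanishes. By Lemma \ref{lem:blowup}, $\supp L_\alpha$
contains no exceptional curve. Since $\theta$ has no constant eigenvalue, the
construction is defined.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Trivial bundles}
Let $(\E_\bullet,\theta)$ be nondegenerate, with $\E$ trivial. The sheaves
$\E(-\infty)$, $N_1$ and $\Et(-\ti)$ have the same cohomology, namely none. So
$\Et$ is trivial too, and $H^0(N)=H^0(N/N_1)$ is the direct sum of $U=H^0(\E)$
and $W=H^0(\Et)$. Write $\xi:U\to U\oplus W$ as $(A,B)$, and $z:W\to U\oplus W$
as $(C,T)$. Eliminating $W$, or else $U$, gives
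\[
\theta=A+C(z-T)^{-1}B,\qquad \tht=-T-B(\xi-A)^{-1}C .
\]
This is the duality of \cite{AHH}, in the form given in \cite{BS}. If $A$ is the
upper triangular nilpotent Jordan block of size $r$, and $W=\kk$, $T=0$,
$B=e_1^t$, $C=e_r$, then $\tht=-\xi^{-r}$; compare \cite[Section 9.2]{AS}.

\subsection{A vertical component}
Let $\kk=\C$, $\E=\OO^2$, $s=z(z-1)$ and
\[
\theta=\begin{pmatrix}1/(z-1)&1/z\\0&2/(z-1)\end{pmatrix}.
\]
At $0$, give the first basis vector a weight $0<\gamma<1$ and the second the
weight $0$. At $1$ and at $\infty$, take a single positive weight. This bundle
is admissible and has no constant eigenvalue. At the point $z=x=0$ we have $m=1$
and $\mu=2$. So the support of the proper transform contains the exceptional
curve, contrary to \cite[Lemma 5.4(6)]{AS}. This is why Theorem \ref{thm:AS} has
to assume that the construction is defined.

Formula \eqref{eq:nahm} still applies. The support of $N$ contains the line
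$z=0$, which carries the weight $\gamma$, and $\tht$ has the constant eigenvalue
$0$. Thus the transform preserves nondegeneracy, but not the absence of constant
eigenvalues.

\section{Quasi-involutibility}\label{sec:inv}

\begin{thm}\label{thm:inv}
For every nondegenerate parabolic Higgs bundle $(\E_\bullet,\theta)$, the
transform of $(\Et_\bullet,\tht)$ is naturally isomorphic to
$(-1)^*(\E_\bullet,-\theta)$. In particular, Nahm transform is an equivalence
between nondegenerate parabolic Higgs bundles of type $(\sP,\Pt)$ on $X$ and
those of type $(\Pt,(-1)^*\sP)$ on $\Xt$.
\end{thm}

\begin{proof}
By definition, the spectral sheaf of the double transform is the direct image of
$N_\bullet$ under
\[
(z,\xi)\longmapsto(\xi,-z)\longmapsto(-z,-\xi).
\]
By \eqref{eq:dict}, the corresponding Higgs bundle is
$(-1)^*(\E_\bullet,-\theta)$.
\end{proof}

\begin{rk}
To recover \cite[Theorem 10.2]{AS}, suppose that $(\E_\bullet,\theta)$ is
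admissible and that the construction of \cite{AS} is defined for it. Then
$\supp N$ is finite over $\Xt$, so the surjection $(1,z):N(-\sH)^2\to N$ gives
$\Et+\tht\Et=\pit_*N\supset\Et_\eps(\Pt)$. Up to the sign of $z$, the second
application of the construction uses the same surface $Z^{int}$, and starts from
the direct image on $\widehat Z^{\Pt}$ of the sheaf in step (iii). It is
therefore defined, by Lemma \ref{lem:blowup}(2). So Theorem \ref{thm:AS} applies
twice, and the double transform of \cite{AS} is ours.
\end{rk}

\section{Degree and Stability}\label{sec:stab}

The parabolic degree is
$\pardeg\E_\bullet=\deg\E+\sum_{0\le\alpha<1}\alpha\dim\gr_\alpha\E$. A
parabolic Higgs bundle of degree $0$ is \emph{stable} if every
$\theta$-invariant subbundle $0\ne\F\ne\E$, with the induced filtration, has
negative parabolic degree. A non-zero morphism between stable bundles of degree
$0$ is an isomorphism. So, over an algebraically closed field, all of them except
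the $\OO_c$ are nondegenerate. The next result extends \cite[Lemma 11.3]{AS}.

\begin{prop}
Let $(\E_\bullet,\theta)$ be nondegenerate. Then
$\pardeg\Et_\bullet=\pardeg\E_\bullet$. If this number is $0$, then
$(\E_\bullet,\theta)$ is stable if and only if $(\Et_\bullet,\tht)$ is.
\end{prop}

\begin{proof}
By Riemann--Roch, $\chi(\E_\alpha(\sP))=\deg\E+\dim\E_\alpha/\E_1$ for
$0<\alpha\le1$. Integrating, as in \cite{Yo}, we get
\[
\pardeg\E_\bullet=\int_0^1\chi(\E_\alpha(\sP))\,d\alpha
=\int_0^1\chi(N_\alpha)\,d\alpha .
\]
The last expression is the same for both projections.

Let the degree be $0$. By Theorem \ref{thm:inv}, it suffices to assume that the
transform is stable and to consider an invariant subbundle $0\ne\F\ne\E$. Let
$N'_\bullet$ be its spectral sheaf. By the snake lemma, the kernel of $N'\to N$
is a torsion subsheaf of $\pi^*(\E/\F)(-\Ht)$, so it is zero. Let
$\Ft\subset\Et$ be the invariant subbundle with the same generic fibre as
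$\pit_*N'$. Since $R^1\pit_*N'_\alpha$ has finite length,
\begin{equation}\label{eq:chi}
\chi(N'_\alpha)\le\chi(\pit_*N'_\alpha)\le\chi(\Ft_\alpha(\Pt))
\qquad(0<\alpha\le1).
\end{equation}
Hence $\pardeg\F_\bullet\le\pardeg\Ft_\bullet\le0$.

Suppose that $\pardeg\F_\bullet=0$. Then $\Ft$ is $0$ or $\Et$, and by left
continuity equality holds throughout \eqref{eq:chi}. If $\Ft=0$, then
$\pit_*N'=0$, so $\chi(N'_0)\le0=\chi(N'_1)$. This is impossible, as $N'_0/N'_1$
has positive finite length. If $\Ft=\Et$, then $\pit_*N'$ contains $\Et$,
$\tht\Et$ and $\Et_\eps(\Pt)$. By \eqref{eq:G} for the transform, it equals
$\pit_*N$, which generates $N$. So $N'=N$ and $\F=\E$, again a contradiction.
\end{proof}

\end{document}
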